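# Higher homology of Steinberg Lie algebras in positive characteristic

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: 17B55, 17B50, 19D55.*

**Abstract.** The second homology of the Steinberg Lie algebra $\mathfrak{st}_n(R)$ is known from work of Bloch, Kassel–Loday and Gao–Shang. Over a field of characteristic $p$, we compute $H_d(\mathfrak{st}_n(R))$ and $H_d(sl_n(R))$ for all $d\le 2p-2$ and $n>d$. The answer is given by cyclic homology, with one extra summand when $n=p$ or $n=2p$. We also compute the homology in degree $2p-1$ for $n>2p$, where the characteristic zero formula always fails. The extra summands are determined over any commutative base ring.

## Introduction

The Steinberg Lie algebra $\mathfrak{st}_n(R)$ is a central extension of $sl_n(R)$ by the cyclic homology group $HC_1(R)$. Bloch [Bl] and Kassel–Loday [KL] proved that $H_2(\mathfrak{st}_n(R))=0$ for $n\ge5$. Gao and Shang [GS] settled $n=3,4$ for algebras having a basis that contains $1$, and found a sum of six copies of a commutative quotient of $R$. The case where $R$ is the base ring goes back to van der Kallen [vdK]. Their theorem has been carried over to superalgebras [CGS], [GL] and Leibniz algebras [JSS], and applied to finite presentability [ZZ]. All of this concerns degree two. In higher degrees, Loday–Quillen [LQ] and Tsygan [T] expressed $H_d(gl_n(R))$ through cyclic homology for $n>d$, in characteristic zero.

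Here we show that the theorem of [GS] is the case $d=2$ of a theorem in positive characteristic that covers every degree up to $2p-1$.

Let $K$ be a unital commutative ring, $R$ a unital associative $K$-algebra, and $n\ge3$. Let $\mathfrak g$ be either $sl_n(R)$ or $\mathfrak{st}_n(R)$. For a divisor $m\geq2$ of $n$, put
$$R_m=R/(mR+R[R,R]),\qquad e(n,m)=\begin{cases}\binom{n}{n/2},&m=2,\\[2pt] 2\binom{n}{n/m},&m>2.\end{cases}$$

When $K$ is a field of characteristic $p>0$, we use three more pieces of notation.

- $\mathcal A_*$ is the free graded-commutative algebra on the spaces $HC_i(R)$, placed in degree $i+1$. Here $i\ge1$ for $sl_n(R)$ and $i\ge2$ for $\mathfrak{st}_n(R)$.
- $\mathcal W_d=R_p^{\,e(n,p)}$ if $p\mid n$ and $d=n-n/p$, and $\mathcal W_d=0$ otherwise.
- $\mathfrak g^{(1)}$ is the Frobenius twist of the vector space $\mathfrak g$.

**Theorem.** *(a) Let $K$ be a field of characteristic $p>0$. If $d\le 2p-2$ and $n>d$, then*
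$$H_d(\mathfrak g)\cong\mathcal A_d\oplus\mathcal W_d .$$
*In this range $\mathcal W_d$ can be nonzero only for $(n,d)=(p,p-1)$ and $(n,d)=(2p,2p-2)$.*

*(b) Over the same field, if $n>2p$, there is an exact sequence*
$$0\to\mathcal A_{2p-1}\oplus\mathcal W_{2p-1}\to H_{2p-1}(\mathfrak g)\to\mathfrak g^{(1)}\to0 .$$
*Here $\mathcal W_{2p-1}=0$ unless $(p,n)=(2,6)$.*

*(c) For arbitrary $K$ and $R$, and every divisor $m\ge2$ of $n$, the module $R_m^{\,e(n,m)}$ is a direct summand of $H_{n-n/m}(\mathfrak g)$. Moreover, $H_2(\mathfrak{st}_n(R))$ is $R_3^6$ for $n=3$, is $R_2^6$ for $n=4$, and is $0$ for $n\geq5$.*

For $d=2$, the two exceptions in (a) are $n=p=3$ and $n=2p=4$, and $e(3,3)=e(4,2)=6$. Part (b) shows that the bound $2p-2$ in (a) is sharp for every $p$ and every $R\ne0$. We know of no earlier result of this kind for $d\ge3$. The last sentence of (c) is the theorem of [GS] without the basis hypothesis. We claim no priority for that sentence, since coverings of root graded Lie algebras over general rings are also studied in [W].

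The proof borrows several ideas. The passage from matrix invariants to cycles is that of [LQ] and [T]. Paths appear beside cycles in Hanlon's characteristic zero work [H]. We replace exterior powers by homotopy orbits, as is usual for operadic and spectral Lie algebra homology (see [Z]), using the resolution of Barratt and Eccles [BE]. Complete reducibility is replaced by the theory of Weyl filtrations [J].

Section 1 fixes notation, and Section 2 proves (c). Section 3 introduces a second chain complex and compares it with the usual one. Section 4 describes parts of it by paths and cycles. Section 5 proves (a) and (b), and Section 6 lists consequences.

## §1 Basics on $\mathfrak{st}_n(R)$

We have $sl_n(R)=\{x\in gl_n(R)\mid \operatorname{tr}x\in[R,R]\}$. The algebra $\mathfrak{st}_n(R)$ has generators $X_{ij}(a)$, for $i\ne j$ and $a\in R$, which are $K$-linear in $a$ and satisfy
$$[X_{ij}(a),X_{jk}(b)]=X_{ik}(ab)\quad(i,j,k\text{ distinct}),\tag{1.1}$$
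$$[X_{ij}(a),X_{kl}(b)]=0\quad(j\ne k,\ i\ne l).\tag{1.2}$$
The map $\phi:\mathfrak{st}_n(R)\to sl_n(R)$ sends $X_{ij}(a)$ to $e_{ij}(a)$. We also write $X_{ij}(a)$ for this image. Both algebras are perfect. By $H_*(\mathfrak g)$ we mean the homology of the Chevalley–Eilenberg complex $\Lambda^*\mathfrak g$. Thus $H_2(\mathfrak g)$ is the kernel of the universal covering.

Giving $X_{ij}(a)$ the *weight* $\epsilon_i-\epsilon_j$ grades $\mathfrak g$ and $H_*(\mathfrak g)$ by $\{\lambda\in\mathbb Z^n\mid\sum\lambda_i=0\}$. The components of $\mathfrak g$ of nonzero weight are the $X_{ij}(R)\cong R$. The kernel of $\phi$ is central and has weight zero. Let $|\lambda|$ be the sum of the positive coordinates of $\lambda$.

**Lemma 1.3.** *The module $H_d(\mathfrak g)_\lambda$ is annihilated by every $\lambda_i-\lambda_j$, and it vanishes if $|\lambda|>d$.*

**Proof:** The element $[X_{ij}(1),X_{ji}(1)]$ acts in weight $\lambda$ by $\lambda_i-\lambda_j$, and inner derivations act as zero on homology. A sum of at most $d$ roots has $|\lambda|\le d$. $\Box$

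For a divisor $m\geq2$ of $n$ and a set $B\subset\{1,\dots,n\}$ with $n/m$ elements, put
$$\lambda_B=\sum_{i\notin B}\epsilon_i-(m-1)\sum_{j\in B}\epsilon_j .$$
There are exactly $e(n,m)$ weights $\pm\lambda_B$. Given a prime $p$, call $\lambda$ *exceptional* if all its coordinates are congruent modulo $p$ to the same $c\in\{1,\dots,p-1\}$.

**Lemma 1.4.** *If $\lambda$ is exceptional, then $p\mid n$ and $|\lambda|\ge n-n/p$. Equality holds only for the weights $\pm\lambda_B$ with $m=p$.*

**Proof:** We have $nc\equiv0\pmod p$, so $p\mid n$. At most $|\lambda|/c$ coordinates are positive, at most $|\lambda|/(p-c)$ are negative, and none is zero. Hence $|\lambda|\ge nc(p-c)/p\ge n(p-1)/p$. Equality forces $c\in\{1,p-1\}$ and forces every coordinate to be $c$ or $c-p$. $\Box$

For the rest of this section, $K$ is a field. Let $\langle R,R\rangle$ be the quotient of $R\otimes R$ by the relations
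$$\langle a,b\rangle+\langle b,a\rangle=0,\qquad \langle ab,c\rangle+\langle bc,a\rangle+\langle ca,b\rangle=0 .\tag{1.5}$$
The kernel of $\delta:\langle a,b\rangle\mapsto ab-ba$ is $HC_1(R)$. Put $t(a,b)=[X_{12}(a),X_{21}(b)]-[X_{12}(1),X_{21}(ba)]$.

**Theorem 1.6** ([KL]). *The rule $\langle a,b\rangle\mapsto t(a,b)$ induces an isomorphism $HC_1(R)\to\ker\phi$.*

Let $D=\langle R,R\rangle$ if $\mathfrak g=\mathfrak{st}_n(R)$. If $\mathfrak g=sl_n(R)$, let $D=[R,R]$, read $\langle a,b\rangle$ as $ab-ba$, and let $\delta$ be the inclusion. For matrices, put $\langle x,y\rangle=\sum_{i,j}\langle x_{ij},y_{ji}\rangle\in D$.

**Lemma 1.7.** *We have*
$$\mathfrak g\cong\{(x,u)\in gl_n(R)\oplus D\mid\operatorname{tr}x=\delta u\},\qquad[(x,u),(y,v)]=([x,y],\langle x,y\rangle).$$

**Proof:** Only the Steinberg case needs proof. The matrix pairing satisfies (1.5), which gives the Jacobi identity. The function $q(x)=\langle x,x\rangle$ is additive, and
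$$q(xy)=\langle x,yxy\rangle+\langle y,xyx\rangle=q(yx).$$
So $q$ vanishes on $sl_n(R)$, and the bracket is alternating.

Now $X_{ij}(a)\mapsto(e_{ij}(a),0)$ defines a homomorphism over $sl_n(R)$. Since $\langle1,c\rangle=0$ by (1.5), it sends $t(a,b)$ to $(e_{11}(ab-ba),\langle a,b\rangle)$. By Theorem 1.6 it is bijective on the kernels of the two maps to $sl_n(R)$, and hence bijective. $\Box$

Thus the algebraic group $G=GL_n$ over $K$ acts on $\mathfrak g$ by automorphisms, conjugating $x$ and fixing $u$. Its weights are those defined above. There is an exact sequence of $G$-modules
$$0\to sl_n(K)\otimes R\to\mathfrak g\to D\to0,\tag{1.8}$$
with trivial action on $R$ and $D$.

## §2 The exceptional summands

In this section $K$ and $R$ are arbitrary.

**Theorem 2.1.** *Let $m\ge2$ divide $n$, and let $d=n-n/m$. Then $H_d(\mathfrak g)_{\pm\lambda_B}\cong R_m$ for every $B$ with $n/m$ elements.*

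**Proof:** The map $X_{ij}(a)\mapsto-X_{ji}(a)$ replaces $R$ by its opposite algebra and negates weights. So it suffices to treat $\lambda=\lambda_B$. Let $A$ be the complement of $B$; then $|A|=d\ge2$.

Grade $\mathfrak g=\mathfrak g^{-1}\oplus\mathfrak g^0\oplus\mathfrak g^1$ by the sum of the coordinates of the weight that lie in $A$. The subalgebra $\mathfrak g^1=\bigoplus_{i\in A,\,j\in B}X_{ij}(R)$ is abelian. In weight $\lambda$, the $d$-chains lie in $\Lambda^d\mathfrak g^1$ and the $(d+1)$-chains lie in $\mathfrak g^0\otimes\Lambda^d\mathfrak g^1$. Therefore
$$H_d(\mathfrak g)_\lambda=(\Lambda^d\mathfrak g^1/\mathfrak g^0\cdot\Lambda^d\mathfrak g^1)_\lambda .$$

The module $(\Lambda^d\mathfrak g^1)_\lambda$ is a direct sum of copies of $R^{\otimes d}$, one for each map $f:A\to B$ whose fibres have $m-1$ elements. The copy indexed by $f$ is spanned by the products $\bigwedge_{i\in A}X_{i,f(i)}(a_i)$, taken with $i$ increasing. Let $\psi$ send such a product to the class of $\prod a_i$ in the commutative algebra $R_m$.

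We check that $\psi(y\cdot\omega)=0$ when $y\in\mathfrak g^0$ is homogeneous, $\omega$ is a monomial, and $y\cdot\omega$ has weight $\lambda$.

**Case 1:** $y$ has weight zero. It acts through a diagonal matrix with entries $y_k$, where $\sum y_k\in[R,R]$. Then
$$\psi(y\cdot\omega)=\Big(\sum_{i\in A}y_i-(m-1)\sum_{j\in B}y_j\Big)\psi(\omega)=0 .$$

**Case 2:** $y=X_{jj'}(c)$ with $j,j'\in B$. Then $\omega$ has $m$ factors in column $j$. So $y\cdot\omega$ has $m$ terms, all with the same image under $\psi$, and their sum maps to zero.

**Case 3:** $y=X_{ii'}(c)$ with $i,i'\in A$. Up to sign, $\omega=X_{i'j}(a)\wedge X_{i'j'}(b)\wedge\omega'$, where $\omega'$ involves the rows other than $i,i'$. Then
$$y\cdot\omega=\big(X_{ij}(ca)\wedge X_{i'j'}(b)-X_{ij'}(cb)\wedge X_{i'j}(a)\big)\wedge\omega',\tag{2.2}$$
which $\psi$ annihilates.

So $\psi$ is defined on $H_d(\mathfrak g)_\lambda$, and it remains to invert it. Taking $c=1$ in (2.2) shows that, in homology, two rows may exchange their columns together with their entries. Combining this with (2.2) for general $c$, a left factor $c$ may be moved from any row to any other.

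Hence every generator is homologous to one in which a single entry is some $x\in R$ and all other entries are $1$. Its class $[x]$ depends neither on the row carrying $x$ nor on $f$. Now start with entries $ab$ and $x$ in two rows. Moving $ab$ at once gives $[abx]$, while moving $a$ and then $b$ gives $[bax]$. So $[abx]=[bax]$. Lemma 1.3 gives $m[x]=0$.

Since $[R,R]R=R[R,R]$, the rule $x\mapsto[x]$ defines a surjection $R_m\to H_d(\mathfrak g)_\lambda$. Its composite with $\psi$ is the identity. $\Box$

**Corollary 2.3.** *$H_2(\mathfrak{st}_n(R))$ is $R_3^6$, $R_2^6$ or $0$ according as $n=3$, $n=4$ or $n\geq5$.*

**Proof:** Divide the universal covering of $\mathfrak{st}_n(R)$ by the part of its kernel of nonzero weight. The result is a perfect central extension that is bijective in nonzero weights. The relations (1.1) and (1.2) have nonzero weights, so this extension splits and its kernel is zero. Thus $H_2$ vanishes in weight zero.

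By Lemma 1.3, a nonzero weight of $H_2$ has $|\lambda|\le2$ and cannot have both a coordinate $0$ and a coordinate $\pm1$. This leaves the weights $2\epsilon_i-2\epsilon_j$, and the weights $\pm\lambda_B$ for $(n,m)=(3,3)$ and $(4,2)$. The former do not occur, because $X_{ij}(a)\wedge X_{ij}(b)$ is, up to sign, the boundary of $X_{ij}(a)\wedge X_{ik}(b)\wedge X_{kj}(1)$. Theorem 2.1 handles the latter. $\Box$

This proves part (c) of the Theorem.

## §3 A second chain complex

From now on $K$ is a field of characteristic $p>0$. Graded tensor products follow the Koszul sign rule.

For a finite set $I$, let $\Omega_q(I)$ be the vector space with basis the $(q+1)$-tuples of total orders on $I$. The differential is the alternating sum of omissions. Then $\Omega(I)$ is a free resolution of $K$ over the symmetric group of $I$. Given a surjection $I\to J$ and an order on $I$, order $J$ by comparing the least elements of the fibres. This makes $\Omega$ a functor on finite sets and surjections. We write $\Omega(r)$ for $\Omega(\{1,\dots,r\})$.

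**Definition 3.1.** Let $\mathfrak g[1]$ be $\mathfrak g$ placed in degree one. Put
$$\widetilde C=\bigoplus_{r\ge0}\Omega(r)\otimes_{S_r}\mathfrak g[1]^{\otimes r},\qquad\partial=\partial'+\partial''.$$
Here $\partial'$ is the differential of $\Omega$. The map $\partial''$ is a sum over unordered pairs $\{i,j\}$. Each term applies to $\Omega$ the surjection that identifies $i$ and $j$, and brackets the two corresponding tensor factors. Write $\widetilde H_*$ for the homology.

The bracket is an odd, graded-symmetric operation on $\mathfrak g[1]$, so $\partial''$ is well defined. Group the terms of $(\partial'')^2$ by the composite surjection. Each group cancels, by the sign rule for two disjoint pairs and by the Jacobi identity for a triple. Hence $\partial^2=0$.

For $x\in\mathfrak g$, let $s_x$ multiply on the left by a new tensor factor $x$, whose index is placed last in every order. Identifying this index with an old one restores the original orders. Consequently
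$$\partial's_x+s_x\partial'=0,\qquad\partial''s_x+s_x\partial''=\operatorname{ad}x,\qquad[\operatorname{ad}y,s_x]=s_{[y,x]}.\tag{3.2}$$
In particular, Lemma 1.3 also holds for $\widetilde H_*$.

The augmentation of $\Omega$ gives a surjective chain map $\widetilde C\to\Lambda^*\mathfrak g$. Its kernel $N$ is stable under the operators $s_x$. We give $\mathfrak g^{(1)}$ the weights of $\mathfrak g$ multiplied by $p$.

**Lemma 3.3.** *We have $H_j(N)=0$ for $j<2p-2$. There are an isomorphism $\mathfrak g^{(1)}\to H_{2p-2}(N)$ and a surjection $\mathfrak g^{(1)}\to H_{2p-1}(N)$. Both preserve weights and are natural for Lie algebra homomorphisms.*

**Proof:** Filter $N$ by $r$. For $q>0$ we have $E^1_{r,q}=H_q(S_r,\mathfrak g^{\otimes r}\otimes\mathrm{sgn})$. The term $E^1_{r,0}$ is zero for odd $p$, and is the kernel of $S^r\mathfrak g\to\Lambda^r\mathfrak g$ for $p=2$. All these terms vanish for $r<p$.

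For $r=p$ we recall Steenrod's computation. Choose a basis of $\mathfrak g$. Then $\mathfrak g^{\otimes p}$ is the sum of the lines spanned by the $p$-th powers of the basis vectors and of modules induced from proper Young subgroups. These subgroups have order prime to $p$. So for $q>0$ there is a natural isomorphism
$$\mathfrak g^{(1)}\otimes H_q(S_p,\mathrm{sgn})\cong E^1_{p,q},$$
induced by $x\mapsto x^{\otimes p}$. Additivity in $x$ holds because the cross terms factor through such induced modules. For the same reason, $\operatorname{ad}y$ acts as zero.

For odd $p$, the space $H_q(S_p,\mathrm{sgn})$ consists of the coinvariants of $\mathbb F_p^\times$ in $H_q(\mathbb Z/p,K)\otimes\mathrm{sgn}$. A generator $g$ of $\mathbb F_p^\times$ acts on $H_{2i-1}$ and $H_{2i}$ by $g^i$, and its sign is $g^{(p-1)/2}$. For $p=2$, the term $E^1_{2,0}$ is the span of the squares in $S^2\mathfrak g$. Thus, for every $p$,
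$$E^1_{p,q}=0\quad(q<p-2),\qquad E^1_{p,p-2}\cong E^1_{p,p-1}\cong\mathfrak g^{(1)},$$
and $\operatorname{ad}y$ acts as zero on the last two spaces.

For $p<r<2p$, the index of $S_p$ in $S_r$ is prime to $p$. By transfer, $E^1_{r,q}$ is spanned by the images of $E^1_{p,q}$ under products of operators $s_x$. This also holds for $q=0$, by inspection. So in total degree at most $2p-1$, only $E^1_{p,p-2}$, $E^1_{p,p-1}$ and $E^1_{p+1,p-2}$ can be nonzero.

For $\xi\in E^1_{p,p-2}$, the identities (3.2) give
$$d^1(s_x\xi)=0,\qquad d^1(s_ys_x\xi)=s_{[y,x]}\xi .$$
By the first formula, $E^1_{p,p-2}$ survives unchanged. By the second, $E^2_{p+1,p-2}=0$, because $\mathfrak g$ is perfect. The lemma follows. $\Box$

## §4 Paths and cycles

We use the following facts about rational $G$-modules; see [J, II.4.13 and II.4.21]. Here $\Delta(\nu)$ is a Weyl module and $\nabla(\mu)$ is an induced module.

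- $\operatorname{Ext}^s_G(\Delta(\nu),\nabla(\mu))$ is $K$ if $s=0$ and $\nu=\mu$, and is zero otherwise.
- A tensor product of Weyl modules has a filtration by Weyl modules.

Call a module *$\Delta$-filtered* if it has a finite filtration whose factors are direct sums of Weyl modules. Let $\theta=\epsilon_1-\epsilon_n$. Since $sl_n(K)=\Delta(\theta)$, the sequence (1.8) shows that every $\mathfrak g^{\otimes r}$ is $\Delta$-filtered. Each $\widetilde C_j$ is a finite direct sum of such tensor powers, so it is $\Delta$-filtered too.

In this section $m$ is $0$ or $p$. Let $F_m(M)$ be the component of weight $m\theta$ in the coinvariants of $M$ under the lower unitriangular group. Frobenius reciprocity gives
$$F_m(M)^*=\operatorname{Hom}_G(M,\nabla(m\theta)).$$
So $F_m$ is exact on $\Delta$-filtered modules. For a finite-dimensional $\Delta$-filtered module $M$, the dimension of $F_m(M)$ is the multiplicity of the Weyl character $\chi(m\theta)$ in the character of $M$.

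**Definition 4.1.** A *diagram* on a finite set $I$ is an injective partial map $\sigma$ from $I$ to $I$. We call $\sigma(i)$ the successor of $i$. The components of $\sigma$ are paths and cycles. Put $M(\sigma)=\bigotimes_{i\in I}M_i$, where $M_i=D[1]$ if $\sigma(i)=i$ and $M_i=R[1]$ otherwise. Let
$$\mathcal G^m=\bigoplus_{r\geq0}\Omega(r)\otimes_{S_r}\bigoplus_\sigma M(\sigma),$$
where $\sigma$ runs over the diagrams on $\{1,\dots,r\}$ with exactly $m$ paths.

The differential is $\partial'+\partial''$, where $\partial''$ is a sum over the pairs $\{i,j\}$ with $j=\sigma(i)\neq i$. Each term identifies $i$ and $j$, both in $\Omega$ and in the diagram, and replaces their labels $a,b$ by $ab$. If $\{i,j\}$ is a cycle of length two, the pair is counted once and the new label is $\langle a,b\rangle\in D$.

That $\partial^2=0$ follows from Proposition 4.3 below, applied with $n$ large.

**Lemma 4.2.** *For $r\le n$, the dimension of $F_m(sl_n(K)^{\otimes r})$ is the number of diagrams on $r$ points with $m$ paths and no fixed point.*

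**Proof:** There are $\binom rm^2(r-m)!$ diagrams with $m$ paths when fixed points are allowed (none if $r<m$). The character of $gl_n$ is that of $sl_n$ plus $1$. By binomial inversion, it suffices to show that this number is the multiplicity of $\chi(m\theta)$ in $gl_n(\mathbb C)^{\otimes r}$.

Let $V=\mathbb C^n$. By Pieri's rule, $S^kV\otimes S^kV^*$ has character $\sum_{i\le k}\chi(i\theta)$. So the multiplicity is $c_m-c_{m-1}$, where $c_{-1}=0$ and
$$c_k=\dim\operatorname{End}_{GL(V)}(S^kV\otimes V^{\otimes r})=\sum_\nu K_{\nu,(k,1^r)}^2 .$$
This is a sum of squares of Kostka numbers over the partitions $\nu$ with at most $n$ rows.

Without the restriction on rows, the RSK correspondence identifies the sum with the number of nonnegative integer matrices with row and column sums $(k,1^r)$. That number is $\sum_{i\le k}\binom ri^2(r-i)!$. The restriction has an effect only if $r=n$ and $k\ge1$. It then omits the single partition $(k,1^r)$, which contributes $1$. For $m=0$ nothing is omitted, and for $m=p\geq 2$ the two omissions cancel. $\Box$

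**Proposition 4.3.** *The complexes $F_m(\widetilde C)$ and $\mathcal G^m$ are isomorphic in degrees at most $n$, compatibly with $\phi$.*

**Proof:** Let $r\le n$, and let $\sigma$ be a diagram on $r$ points with $m$ paths. Let $v$ assign an index in $\{1,\dots,n\}$ to each point that has a successor. The *column* of a point $i$ is $v(i)$, or $n$ if $i$ has no successor. Its *row* is $v(\sigma^{-1}i)$, or $1$ if $i$ has no predecessor.

Define $\tau_\sigma:\mathfrak g[1]^{\otimes r}\to M(\sigma)$ on $\bigotimes(x_i,u_i)$ as follows. At a fixed point take $u_i$. At any other point take the entry of $x_i$ in the row and column of $i$. Sum over all values of $v$ on the points that are not fixed. So a cycle of length at least two contributes a generalized trace, and a path contributes the $(1,n)$ entry of a generalized matrix product.

Traces are $G$-invariant, and a lower triangular matrix $g$ multiplies a $(1,n)$ entry by $g_{11}g_{nn}^{-1}$. Therefore the $\tau_\sigma$ define an $S_r$-equivariant map
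$$\tau:F_m(\mathfrak g[1]^{\otimes r})\to\bigoplus_\sigma M(\sigma).$$

To invert $\tau$, choose an injective $v$, with values in $\{2,\dots,n-1\}$ if $m=p$. This is possible because $r\le n$ and $r-p\le n-2$. Define $\iota_\sigma:M(\sigma)\to\mathfrak g[1]^{\otimes r}$ by sending a label $a$ in row $k$ and column $l$ to $(e_{kl}(a),0)$. At a fixed point with index $k$, send the label $u$ to $(e_{kk}(\delta u),u)$.

Suppose that $\tau_{\sigma'}\iota_\sigma\ne0$. Every fixed point of $\sigma'$ is then fixed by $\sigma$. If $\sigma'(i)=j\ne i$, the column of $i$ equals the row of $j$, which forces $\sigma(i)=j$. Both maps are defined on $r-m$ points, so $\sigma'=\sigma$. Also $\tau_\sigma\iota_\sigma$ is the identity. Hence $\tau\iota=\mathrm{id}$.

Next we show that $\iota$ is surjective. By (1.8), $\mathfrak g^{\otimes r}$ has a filtration whose factors are sums of the modules
$$sl_n(K)^{\otimes J}\otimes R^{\otimes J}\otimes D^{\otimes J^c},\qquad J\subset\{1,\dots,r\}.$$
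The functor $F_m$ is exact on this filtration. The diagrams whose fixed set is $J^c$ give elements of $F_m(sl_n(K)^{\otimes J})$. These are linearly independent by the preceding paragraph, applied with $R=K$. By Lemma 4.2 they form a basis. So $\iota$ is surjective, and $\tau$ is an isomorphism.

It remains to compute $\partial''$ on the image of $\iota_\sigma$. Two tensor factors have zero bracket unless one is the successor of the other. In that case the bracket multiplies their labels and gives an element of the same form for the contracted diagram. The only exception is a cycle of length two, where the bracket is $(e_{kk}(ab)-e_{ll}(ba),\langle a,b\rangle)$. The indices $k,l$ occur in no other factor, so $\tau$ reads this as a fixed point with label $\langle a,b\rangle$. This is the differential of Definition 4.1. $\Box$

Let $P\subset\mathcal G^1$ be the complex formed in the same way from the diagrams consisting of one path. Let $L\subset\mathcal G^0$ be formed from the diagrams consisting of one cycle.

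**Lemma 4.4.** *The complex $P$ is acyclic. We have $H_j(L)=0$ for $j\le1$ and $H_j(L)=HC_{j-1}(R)$ for $j\ge3$. Finally, $H_2(L)$ is $HC_1(R)$ for $sl_n(R)$ and $0$ for $\mathfrak{st}_n(R)$.*

**Proof:** A path has no automorphisms, so $P=\bigoplus_{r\ge1}\Omega(r)\otimes R[1]^{\otimes r}$. The augmentation is a quasi-isomorphism onto the bar complex $(R^{\otimes r},b')$, which is acyclic because $R$ is unital.

For $L$, first replace $D$ by $R$ and $\langle a,b\rangle$ by $ab-ba$, and call the result $L'$. Consider the complexes $Z_{r-1}=\Omega(r)\otimes R^{\otimes r}$. They have face maps, given by merging cyclically adjacent points, and cyclic operators. These satisfy all the cyclic identities that do not involve degeneracies. So the cyclic bicomplex $CC(Z)$ is defined [L, §2.1]. By construction, $L'$ is Connes' quotient complex $C^\lambda(Z)$ shifted up by one.

In the diagram
$$C^\lambda(Z)\longleftarrow CC(Z)\longrightarrow CC(R),$$
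the left map is a quasi-isomorphism because $\mathbb Z/r$ acts freely on $\Omega(r)$. The right map is one because $\Omega(r)$ resolves $K$. Hence $H_j(L')=HC_{j-1}(R)$.

The subcomplexes $L_1\subset L$ and $L'_1\subset L'$ with $r=1$ have homology $D$ and $R$ respectively, in degree one. Moreover $L/L_1=L'/L_1'$. This gives the claim for $j\ge3$. The quotient begins in degree two, where its homology is $\langle R,R\rangle$ by (1.5). The connecting map to $H_1(L_1)=D$ is the natural surjection. This gives the remaining claims. $\Box$

**Proposition 4.5.** *The complex $\mathcal G^p$ is acyclic, and $H_j(\mathcal G^0)\cong\mathcal A_j$ for $j\le2p-1$. The map $\phi$ induces the natural inclusion between the two algebras $\mathcal A_*$ in these degrees.*

**Proof:** The differential preserves the number $k$ of cycles, so $\mathcal G^m=\bigoplus_k\mathcal G^{m,k}$. Define $Y$ like $\mathcal G^{m,k}$, but with the paths numbered and the cycles numbered. Then $Y$ is a complex of free $K[S_m\times S_k]$-modules whose coinvariants are $\mathcal G^{m,k}$.

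For a numbered diagram on $I$ with components $I_1,\dots,I_{m+k}$, replace $\Omega(I)$ by $\Omega(I)\otimes\Omega(I_1)\otimes\dots\otimes\Omega(I_{m+k})$. This gives a complex $Y'$. The augmentations give equivariant chain maps
$$Y\longleftarrow Y'\longrightarrow P^{\otimes m}\otimes L^{\otimes k}.$$
For each numbered diagram, they come from maps between free resolutions of $K$ over its automorphism group, which is a product of cyclic groups. Filtering by $|I|$ shows that both maps are quasi-isomorphisms. We obtain a spectral sequence
$$H_*\big(S_m\times S_k,\ H_*(P)^{\otimes m}\otimes H_*(L)^{\otimes k}\big)\Longrightarrow H_*(\mathcal G^{m,k}).$$

For $m=p$ it vanishes by Lemma 4.4. Let $m=0$. Since $H_*(L)$ begins in degree at least two, the terms with $k\ge p$ contribute only in degrees at least $2p$. For $k<p$ the order of $S_k$ is invertible, and we get the $k$-th graded symmetric power of $H_*(L)$. Lemma 4.4 now gives $\mathcal A_j$. Every step is compatible with $\phi$. $\Box$

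## §5 Homology of $\mathfrak{st}_n(R)$ and $sl_n(R)$

Fix $d$ such that
$$d\le2p-2\ \text{ and }\ n>d,\qquad\text{or}\qquad d=2p-1\ \text{ and }\ n>2p.\tag{5.1}$$
If $p\mid n$, then $d\le n-n/p$, as one sees by considering $n=p$, $n=2p$ and $n\ge3p$ in turn. Equality holds only when $(n,d)$ is $(p,p-1)$ or $(2p,2p-2)$, or when $(p,n,d)=(2,6,3)$. By Lemmas 1.3 and 1.4 and Theorem 2.1,
$$\bigoplus_{\lambda\text{ exceptional}}H_d(\mathfrak g)_\lambda\cong\mathcal W_d .\tag{5.2}$$

Let $j\le d$. By Lemma 1.3 for $\widetilde H_*$, a weight $\lambda$ of $\widetilde H_j$ has congruent coordinates modulo $p$ and satisfies $|\lambda|<2p$. So it is $0$, or $p\alpha$ for a root $\alpha$, or exceptional. By Lemma 1.4, the last case requires $j=d$.

**Proposition 5.3.** *For $j\le d$, no $p\alpha$ is a weight of $\widetilde H_j$, and $(\widetilde H_j)_0\cong\mathcal A_j$, compatibly with $\phi$.*

**Proof:** We use induction on $j$. For $t<j$, the module $\widetilde H_t$ has only the weight zero, so it is a trivial $G$-module. Since the terms of $\widetilde C$ are $\Delta$-filtered, for $m=0,p$ there is a first quadrant spectral sequence
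$$E_2^{s,t}=\operatorname{Ext}_G^s(\widetilde H_t,\nabla(m\theta))\Longrightarrow H^{s+t}\big(\operatorname{Hom}_G(\widetilde C,\nabla(m\theta))\big).$$
Trivial modules are $\Delta$-filtered, so $E_2^{s,t}=0$ for $s>0$ and $t<j$. The edge map in degree $j$ is therefore an isomorphism. As $j<n$, Proposition 4.3 gives
$$F_m(\widetilde H_j)\cong H_j(F_m\widetilde C)\cong H_j(\mathcal G^m).\tag{5.4}$$

The space $F_m(\widetilde H_j)$ is the quotient of $(\widetilde H_j)_{m\theta}$ by images of the weight spaces $m\theta+k\alpha$, with $\alpha$ a positive root and $k\ge1$. None of these weights is exceptional, because each has at most two coordinates prime to $p$, while $n\ge3$.

Take $m=p$. Since $|p\theta+k\alpha|>p$, none of these weights occurs in $\widetilde H_j$. So $(\widetilde H_j)_{p\theta}=F_p(\widetilde H_j)$, which is zero by (5.4) and Proposition 4.5. By Weyl group symmetry, no $p\alpha$ is a weight.

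It follows that no $k\alpha$ with $k\geq1$ is a weight. Taking $m=0$, we get $(\widetilde H_j)_0=F_0(\widetilde H_j)\cong\mathcal A_j$. $\Box$

**Lemma 5.5.** *For $j\le d$, the map $H_j(N)\to\widetilde H_j$ is zero.*

**Proof:** By Lemma 3.3, it suffices to treat the composite $\kappa:\mathfrak g^{(1)}\to H_j(N)\to\widetilde H_j$ for $j=2p-2$ and $j=2p-1$. Regard $\kappa$ as an additive map on $\mathfrak g$. By Proposition 5.3, it vanishes on each $X_{ik}(R)$ and takes values in $(\widetilde H_j)_0$.

First let $\mathfrak g=sl_n(R)$. Put $g=1+e_{ik}(a)$ and $\alpha=\epsilon_i-\epsilon_k$. Conjugation by $g$ acts on $\widetilde C$ as the identity plus chain maps that shift weights by positive multiples of $\alpha$. No such multiple is a weight of $\widetilde H_j$, so $g$ acts trivially on $(\widetilde H_j)_0$. By naturality, $\kappa(gxg^{-1})=\kappa(x)$ for all $x$. Now
$$g\,e_{ki}(b)\,g^{-1}=e_{ki}(b)+e_{ii}(ab)-e_{kk}(ba)-e_{ik}(aba).$$
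Hence $\kappa(e_{ii}(ab)-e_{kk}(ba))=0$. These elements span the diagonal part of $sl_n(R)$, so $\kappa=0$.

For $\mathfrak{st}_n(R)$, the map induced by $\phi$ on $(\widetilde H_j)_0$ is injective, by Propositions 4.5 and 5.3. The result follows by naturality from the first case. $\Box$

**Theorem 5.6.** *Parts (a) and (b) of the Theorem hold.*

**Proof:** By Lemma 5.5, the long exact sequence of $N\to\widetilde C\to\Lambda^*\mathfrak g$ gives
$$0\to\widetilde H_d\to H_d(\mathfrak g)\to H_{d-1}(N)\to0 .$$
By Lemma 3.3, the last term is zero for $d\le2p-2$ and is $\mathfrak g^{(1)}$ for $d=2p-1$. It has no exceptional weight. So the exceptional part of $\widetilde H_d$ equals that of $H_d(\mathfrak g)$, which is $\mathcal W_d$ by (5.2). The rest of $\widetilde H_d$ is $\mathcal A_d$, by Proposition 5.3. $\Box$

**Example 5.7.** Let $R=K$. Then $\mathcal A_*$ has one generator in each degree $3,5,7,\dots$, as in characteristic zero. In characteristic $5$ we get $H_4(sl_5(K))\cong K^{10}$. In characteristic $2$, the dimension of $H_3(sl_n(K))$ is $n^2$ for $n=5$ and $n\ge7$, and it is $56$ for $n=6$.

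**Example 5.8.** Let $R$ be a Weyl algebra. Then $1\in[R,R]$, so every $\mathcal W_d$ vanishes. The quotient $\mathfrak g^{(1)}$ in (b) is still present, and it is infinite-dimensional.

## §6 Concluding remarks

We write out the two degrees that follow the one treated in [GS]. In both statements $K$ is a field of characteristic $p>0$.

**Theorem 6.1.** *Let $\mathfrak g$ be $\mathfrak{st}_n(R)$ or $sl_n(R)$. If $p$ is odd and $n\ge4$, then $H_3(\mathfrak g)\cong HC_2(R)$. If $p=2$ and $n\ge5$, then, as vector spaces,*
$$H_3(\mathfrak g)\cong\begin{cases}HC_2(R)\oplus\mathfrak g^{(1)}\oplus R_2^{20},&n=6,\\ HC_2(R)\oplus\mathfrak g^{(1)},&n\ne6.\end{cases}$$

**Theorem 6.2.** *If $p$ is odd and $n\ge5$, then*
$$H_4(\mathfrak{st}_n(R))\cong\begin{cases}HC_3(R)\oplus R_5^{10},&(p,n)=(5,5),\\ HC_3(R)\oplus R_3^{30},&(p,n)=(3,6),\\ HC_3(R),&\text{otherwise},\end{cases}$$
*and $H_4(sl_n(R))\cong H_4(\mathfrak{st}_n(R))\oplus S^2HC_1(R)$.*

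Outside the range (5.1), and over base rings that are not fields, we have proved only part (c). In particular, the full homology in degrees $d\geq2p$ is not determined here.
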